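\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\repdim}{\operatorname{repdim}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Lot}{\otimes^{\mathbf L}}

\title{A smoothness criterion for proper DG algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
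We consider the question whether a proper DG algebra over a perfect
field is smooth as soon as its category of perfect modules has finite
Rouquier dimension. We do not settle this question in general. We
prove smoothness under the stronger assumption of finite
representation dimension, and in particular in Rouquier dimension
zero. The proof gives a sufficient condition for smoothness which
involves only finitely many one-sided modules.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A DG algebra $A$ can be nonsingular in two senses. It is {\it smooth}
if the diagonal bimodule is perfect, and it is {\it regular} if the
category $\Perf(A)$ has a strong generator. Smoothness implies
regularity ([Lu], Lemmas 3.5, 3.6). A finite inseparable field
extension shows that the converse can fail. It is natural to ask
whether the converse holds when the base field is perfect and $A$ is
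proper, i.e. $\dim H^*(A)<\infty.$ The question is recorded as open in
[Go], Section 2.

We obtain a partial answer only. Regularity means that every perfect
module is a direct summand of an extension of boundedly many free
modules. One may require instead that, for a suitable generator $G,$
every object have a resolution of bounded length which stays exact
after applying $\Hom^*(G,-).$ The least such bound is the {\it
representation dimension} $\repdim\Perf(A)$ (Definition 2.1). We prove
that a proper DG algebra over a perfect field with
$\repdim\Perf(A)=n<\infty$ is smooth, and that its diagonal is
generated by one external product using at most $n+2$ cones (Theorem
4.2). In particular, Rouquier dimension zero implies smoothness
(Corollary 4.3).

This follows from a more precise criterion (Theorem 4.1). To each
simple graded $H^*(A)$-module $S$ we attach a DG $A$-module $E_S.$ If
the cohomology modules of the $E_S$ and of the linear dual $A^*$ have
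finite projective dimension over $H^*(A),$ then $A$ is smooth. The
algebra $H^*(A)$ is allowed to have infinite global dimension. The
point is that a simple module may have infinite projective dimension
over $H^*(A)$ and yet have a finite resolution over the connective
cover of the DG category of shifts of $A.$

The implication from regularity to smoothness is known for connective
proper DG algebras and for finite dimensional DG algebras; see [RS],
[Or] and [Go], Section 2. Goodbody also proves that $A$ is smooth if
$H^*(A)$ has finite global dimension ([Go], Section 7). This last
result is a special case of our criterion.

Several ingredients of the proof are borrowed. Testing smoothness on
external products of one-sided generators is the method of [Lu] and
[ELS]. For connective DG algebras it appears in [Ha], Proposition
2.10, and Lemma 2.4 below is a version of that argument for DG
categories. Modules over a connective cover are used to study Adams
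resolutions in [Ps]. The triangle defining $E_S$ is a variant of an
Auslander--Reiten triangle.

\section{Generation, representation dimension, connective categories}

We fix a field $k$ and write $\otimes$ for $\otimes_k.$ Modules are
right modules unless stated otherwise. For a DG algebra or a small DG
category $\cD$ we denote by $D(\cD)$ its derived category and put
$\cD^e=\cD^{\op}\otimes\cD.$

\subsection{Generation}
Let $I$ be a set of objects in a triangulated category. As in [BV],
$\langle I\rangle_1$ consists of the direct summands of finite sums of
shifts of objects of $I,$ and $\langle I\rangle_m$ consists of the
direct summands of $m$-fold extensions of objects of $\langle
I\rangle_1.$ We write $\langle\overline{I}\rangle_m$ when arbitrary
direct sums are allowed, and put $\langle\overline{I}\rangle_0=0.$

\begin{defi}[cf. {[Op]}]
Let $A$ be a proper DG algebra. The {\rm representation dimension} of
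$\Perf(A)$ is the least $n$ with the following property: there is a
classical generator $G$ such that for every $X\in\Perf(A)$ the graded
module $\Hom^*(G,X)$ has projective dimension at most $n$ over the
graded algebra $\Hom^*(G,G).$
\end{defi}

We will use the following standard facts. Put $H=H^*(A)$ and let $X\in
D(A)$ have finite dimensional cohomology. Choosing homogeneous
generators of $H^*(X)$ we get an exact triangle
\begin{equation}\label{cover}
X^\prime\to F\to X\to X^\prime[1],
\end{equation}
where $F$ is a finite sum of shifts of $A$ and the sequence $0\to
H^*(X^\prime)\to H^*(F)\to H^*(X)\to 0$ is exact. If $H^*(X)$ is
projective, then $X\in\langle A\rangle_1.$ Indeed, the idempotent of
$H^*(F)$ defining $H^*(X)$ is an idempotent of $F$ in $D(A),$ and the
corresponding summand of $F$ maps quasi-isomorphically to $X.$ By
induction, $\pd_HH^*(X)\leq n$ implies $X\in\langle A\rangle_{n+1}.$
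Thus finite representation dimension implies regularity.

\begin{lemma}
Let $A$ be proper and assume that $A\in\langle\overline{A^e}\rangle_m$
in $D(A^e).$ Then $A\in\langle A^e\rangle_m.$ In particular $A$ is
smooth.
\end{lemma}

\begin{proof}
The DG algebra $A^e$ is proper. Starting with $X_0=A$ and applying
\eqref{cover} over $A^e$ we obtain exact triangles
$$F_i\to X_i\stackrel{g_i}{\to}X_{i+1}\to F_i[1]$$
with $F_i\in\langle A^e\rangle_1$ and $H^*(g_i)=0.$ By the ghost lemma
[Ch], a composition of $m$ morphisms which vanish on cohomology is
zero if its source lies in $\langle\overline{A^e}\rangle_m.$ So
$g_{m-1}\cdots g_0=0,$ and $A$ is a direct summand of the fiber of
this composition. By the octahedral axiom this fiber is an iterated
extension of $F_0,\dots,F_{m-1}.$
\end{proof}

\subsection{Connective DG categories}
Let $\cD$ be a small DG category whose morphism complexes are
concentrated in nonpositive degrees. Assume that we are given a
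nilpotent ideal $\cJ\subset H^0(\cD)$ such that the category of
modules over $\cS=H^0(\cD)/\cJ$ is semisimple. We call a DG
$\cD$-module $M$ {\it connective} if $H^i(M)=0$ for $i>0.$ For such
$M$ the module $M\Lot_{\cD}\cS$ is connective and
\begin{equation}\label{top}
H^0(M\Lot_{\cD}\cS)=H^0(M)/H^0(M)\cJ.
\end{equation}

\begin{defi}
For a connective DG $\cD$-module $M$ we write $\td M\leq n$ if
$H^i(M\Lot_{\cD}\cS)=0$ for all $i<-n.$
\end{defi}

For an exact triangle $M_1\to M_2\to M_3\to M_1[1]$ of connective
modules the long exact sequence gives
\begin{equation}\label{ineq}
\td M_3\leq\max\{\td M_2,\ \td M_1+1\}.
\end{equation}
In the next lemma $\cD$ also denotes the set of representable modules.

\begin{lemma}
If $M$ is connective and $\td M\leq n,$ then
$M\in\langle\overline{\cD}\rangle_{n+1}.$
\end{lemma}

\begin{proof}
We use induction on $n\geq-1.$ If $n=-1,$ then $M\Lot_{\cD}\cS=0.$
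Since $\cJ$ is nilpotent, \eqref{top} gives $H^0(M)=0.$ Hence $M[-1]$
is connective, and repeating the argument we get $M=0.$

Let $n\geq0.$ The $\cS$-module \eqref{top} is a direct sum of simple
modules, and each of them is a summand of a representable
$\cS$-module. Idempotents lift modulo $\cJ$ and split in $D(\cD).$
Hence there exist a direct sum $P$ of summands of representable DG
$\cD$-modules and a morphism $P\to M$ which induces an isomorphism
$$P\Lot_{\cD}\cS\stackrel{\sim}{\to}H^0(M\Lot_{\cD}\cS).$$
The map $H^0(P)\to H^0(M)$ is surjective, again because $\cJ$ is
nilpotent. So the fiber $M^\prime$ of $P\to M$ is connective, and
$$H^i(M^\prime\Lot_{\cD}\cS)\simeq H^{i-1}(M\Lot_{\cD}\cS)
\quad\text{for }i\leq0.$$
Thus $\td M^\prime\leq n-1.$ By induction
$M^\prime\in\langle\overline{\cD}\rangle_n,$ which proves the lemma.
\end{proof}

\section{The connective cover of the category of shifts}

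In this section $A$ is a proper DG algebra and $H=H^*(A).$ We denote
by $\tau_{\leq w}$ the canonical truncation of complexes.

\subsection{The category $\cC$}
Define the DG category $\cC$ with objects $i\in\bbZ$ and morphisms
$$\cC(i,j)=\tau_{\leq0}\Hom_A(A[i],A[j]).$$
Then $H^0(\cC)(i,j)=H^{j-i},$ so $H^0(\cC)$-modules are the same as
graded $H$-modules. We regard them as DG $\cC$-modules concentrated in
degree zero. The graded radical of $H$ defines a nilpotent ideal
$\cJ\subset H^0(\cC)$ with semisimple quotient $\cS.$ So Subsection
2.2 applies to $\cC.$

For a DG $A$-module $X$ define the connective DG $\cC$-module $\nu X$
by
$$(\nu X)(i)=\tau_{\leq0}\Hom_A(A[i],X).$$
The functor $\nu$ is additive and preserves quasi-isomorphisms, hence
it induces an additive functor $D(A)\to D(\cC).$ We have
$\nu(A[j])=\cC(-,j),$ and $H^0(\nu X)$ is the graded $H$-module
$H^*(X).$ The functor $\nu$ is not triangulated. The next lemma
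measures the defect.

\begin{lemma}
Let $X\to Y\to Z\to X[1]$ be an exact triangle in $D(A)$ and put
$Q=\Coker(H^*(Y)\to H^*(Z)).$ Then there exist a connective DG
$\cC$-module $M$ and exact triangles
$$\nu X\to\nu Y\to M\to(\nu X)[1],\qquad M\to\nu Z\to Q\to M[1].$$
\end{lemma}

\begin{proof}
We may assume that the triangle comes from a short exact sequence of
DG modules. For any short exact sequence of complexes $0\to K_1\to
K_2\to K_3\to0$ the sequence
$$0\to\tau_{\leq0}K_1\to\tau_{\leq0}K_2\to\tau_{\leq0}K_3\to
\Coker\bigl(H^0(K_2)\to H^0(K_3)\bigr)\to0$$
is exact. Applying this at each object of $\cC$ we obtain an exact
sequence of DG $\cC$-modules $0\to\nu X\to\nu Y\to\nu Z\to Q\to0.$
Take $M=\nu Y/\nu X.$
\end{proof}

\begin{lemma}
Assume that $X\in D(A)$ has finite dimensional cohomology and
$\pd_HH^*(X)\leq n.$ Then $\td\nu X\leq n.$
\end{lemma}

\begin{proof}
If $n=0,$ then $X\in\langle A\rangle_1,$ so $\nu X$ is a summand of a
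finite sum of representable modules. If $n>0,$ consider the triangle
\eqref{cover}. Then $\pd_HH^*(X^\prime)\leq n-1.$ By Lemma 3.1 with
$Q=0$ the module $\nu X$ is the cone of $\nu X^\prime\to\nu F.$ We
conclude by induction and \eqref{ineq}.
\end{proof}

\subsection{Resolutions of simple modules}
Consider the right DG $A$-module $A^*=\Hom_k(A,k).$ Its cohomology is
the graded dual of $H.$ Let $S$ be a simple graded $H$-module. It is a
quotient of a shift of $H$ and a submodule of a shift of $H^*(A^*).$
Choose such maps and compose them:
$$H^*(A[i])\twoheadrightarrow S\hookrightarrow H^*(A^*[j]).$$
Since $A[i]$ is free, this homomorphism is induced by a morphism $f_S$
in $D(A).$ Define $E_S$ by the exact triangle
\begin{equation}\label{ES}
A^*[j-1]\to E_S\to A[i]\stackrel{f_S}{\to}A^*[j].
\end{equation}
There are finitely many simple graded $H$-modules up to shift, and we
make the choices compatibly with shifts. So there are finitely many DG
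modules $E_S$ up to shift.

\begin{prop}
Assume that $\pd_HH^*(A^*)\leq a$ and $\pd_HH^*(E_S)\leq b,$ where
$a,b\geq0.$ Then the DG $\cC$-module $S$ satisfies
$$\td S\leq\max\{a+2,\ b+1\}.$$
\end{prop}

\begin{proof}
The cokernel of $H^*(E_S)\to H^*(A[i])$ is the image of $H^*(f_S),$
that is $S.$ Apply Lemma 3.1 to \eqref{ES}. By Lemma 3.2 and
\eqref{ineq} the resulting module $M$ satisfies $\td
M\leq\max\{a+1,b\}.$ The module $S$ is the cone of $M\to\cC(-,i),$ so
the assertion follows from \eqref{ineq}.
\end{proof}

\subsection{Recovering the diagonal}
Put
$$U(i)=A[i],\qquad V(i)=\Hom_A(A[i],A).$$
Then $U$ is a DG $\cC$-$A$-bimodule and $V$ is a DG
$A$-$\cC$-bimodule.

\begin{lemma}
The evaluation map $V\Lot_{\cC}U\to A$ is an isomorphism in $D(A^e).$
\end{lemma}

\begin{proof}
Evaluation is a morphism of bimodules. To check that it is a
quasi-isomorphism we may forget the left action of $A.$ As a right DG
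$\cC$-module, $V$ is the union of the submodules $\tau_{\leq w}V,$
$w\in\bbZ.$ We have
$$\tau_{\leq w}V\simeq\cC(-,w)[-w],$$
and evaluation identifies $(\tau_{\leq w}V)\Lot_{\cC}U=U(w)[-w]$ with
$A.$ The lemma follows, because the derived tensor product and
cohomology commute with filtered colimits.
\end{proof}

\section{Smoothness}

\begin{theo}
Let $k$ be a perfect field, $A$ a proper DG algebra and $H=H^*(A).$
Assume that there are integers $a,b\geq0$ such that
$$\pd_HH^*(A^*)\leq a,\qquad\pd_HH^*(E_S)\leq b$$
for all simple graded $H$-modules $S.$ Put $N=\max\{a+2,b+1\}.$ Then
$A\in\langle A^e\rangle_{N+1}.$ In particular $A$ is smooth.
\end{theo}

\begin{proof}
The category $\cS$ is semisimple with finite dimensional morphism
spaces. Hence it is Morita equivalent to a disjoint union of finite
dimensional division algebras. These are separable, because $k$ is
perfect. So $\cS^e$ is semisimple. The kernel of
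$H^0(\cC^e)=H^0(\cC)^e\to\cS^e$ is nilpotent. Therefore Subsection 2.2
applies to the DG category $\cC^e.$

For the diagonal bimodule $\cC$ we have
$$\cC\Lot_{\cC^e}\cS^e\simeq\cS\Lot_{\cC}\cS.$$
Each right module $\cS(-,i)$ is a finite sum of simple modules. By
Proposition 3.3 the right hand side has no cohomology in degrees less
than $-N.$ So Lemma 2.4 gives
$$\cC\in\langle\overline{\cC^e}\rangle_{N+1}.$$

Consider the triangulated functor
$$\Phi:D(\cC^e)\to D(A^e),\qquad\Phi(M)=V\Lot_{\cC}M\Lot_{\cC}U.$$
It preserves direct sums. It takes each representable bimodule to a
bimodule of the form $V(i)\otimes U(j),$ which is a shift of $A^e.$ By
Lemma 3.4 it takes $\cC$ to $A.$ Hence
$A\in\langle\overline{A^e}\rangle_{N+1},$ and Lemma 2.2 finishes the
proof.
\end{proof}

\begin{theo}
Let $k$ be a perfect field and $A$ a proper DG algebra with
$\repdim\Perf(A)=n<\infty.$ Then $A$ is smooth. More precisely, let
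$G$ be a generator as in Definition 2.1 and put $B={\mathbf
R}\Hom(G,G).$ Then $B\in\langle B^e\rangle_{n+3}.$
\end{theo}

\begin{proof}
The DG algebra $B$ is proper and derived equivalent to $A.$ Smoothness
is invariant under derived equivalence ([Lu], Lemma 3.9). So we may
assume that $G=A=B.$ Then $\pd_HH^*(X)\leq n$ for all $X\in\Perf(A),$
and $\Perf(A)=\langle A\rangle_{n+1}.$

We claim that $A^*$ is perfect. By [BV], Theorem 1.3, if a Karoubian
triangulated category has a strong generator and finite dimensional
total $\Hom^*$-spaces, then every contravariant cohomological functor
$h$ on it with $\sum_i\dim h(X[i])<\infty$ for all $X$ is
representable. Apply this to $h=\Hom(-,A^*)$ on $\Perf(A).$ We get
$Y\in\Perf(A)$ and a morphism $Y\to A^*$ which induces isomorphisms on
$\Hom(A[i],-)$ for all $i.$ So $Y\simeq A^*.$

By \eqref{ES} all the modules $E_S$ are perfect as well. Hence Theorem
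4.1 applies with $a=b=n.$
\end{proof}

\begin{cor}
Let $k$ be a perfect field and $A$ a proper DG algebra. Then $A$ is
smooth in each of the following cases.

a) $\Perf(A)$ has Rouquier dimension zero.

b) {\rm([Go])} $H^*(A)$ has finite global dimension.
\end{cor}

\begin{proof}
a) If $\Perf(A)=\langle G\rangle_1,$ then all the modules
$\Hom^*(G,X)$ are projective. So Theorem 4.2 applies with $n=0.$

b) The assumptions of Theorem 4.1 hold trivially.
\end{proof}

\subsection{Concluding remarks}
The field has to be perfect. A finite inseparable extension of $k$ has
representation dimension zero and is not smooth.

The hypothesis of Theorem 4.2 is strictly stronger than regularity.
Indeed, the triangles \eqref{cover} show that it forces
$K_0(\Perf(A))$ to be generated by the classes of the indecomposable
summands of $G.$ So it fails for the derived category of a complex
elliptic curve, which is smooth and proper. Our argument therefore
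does not decide whether every regular proper DG algebra over a perfect
field is smooth.

\end{document}
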